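\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\widetilde}

\title[Sharp stability threshold for an asymmetric Euler--Poisson system]
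{The sharp Sobolev threshold for stability of a bipolar Euler--Poisson system with one pressureless and undamped fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the bipolar Euler--Poisson system on $\R^3$ when one of the two fluids has neither pressure nor friction. Choi, Tang and Zou obtained global solutions near the constant state for data that are small in $H^N$, $N\ge10$, with density perturbations small in $\dot H^{-1}$ and an irrotational undamped velocity. We prove global existence and asymptotic stability in $H^s$ for every $s>7/2$, with finite energy as the only low-frequency condition. The exponent is sharp: for $5/2<s<7/2$, arbitrarily small smooth radial data produce arbitrarily large $H^s$ norms. The proof combines the degenerate damping of the plasma oscillations with their dispersion, by means of a normal form, a change to mean-flow coordinates, and bilinear estimates of interaction Morawetz type.
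\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The asymmetric model and its motivation}

A cold, collisionless charged fluid that interacts electrostatically with a warm, collisional fluid of opposite charge is described by
\begin{equation}\label{main1}
\left\{
\begin{aligned}
&\partial_t \rho_1+\dv(\rho_1u_1)=0,\\
&\partial_t(\rho_1u_1)+\dv(\rho_1u_1\otimes u_1)=\rho_1\nabla\Phi,\\
&\partial_t \rho_2+\dv(\rho_2u_2)=0,\\
&\partial_t(\rho_2u_2)+\dv(\rho_2u_2\otimes u_2)+\nabla P(\rho_2)=-\rho_2\nabla\Phi-\rho_2u_2,\\
&\Delta\Phi=\rho_1-\rho_2,
\end{aligned}
\right.
\qquad x\in\R^3 .
\end{equation}
The pressure $P$ is any smooth function on $(0,\infty)$ with $P'>0$, and we put $c=\sqrt{P'(1)}$. We study finite-energy perturbations of the state $\rho_1=\rho_2=1$, $u_1=u_2=0$.

If the second fluid were frozen, the first would perform plasma oscillations, and in three dimensions these can break however small they are. The response of the second fluid damps and disperses the oscillations, but both effects fade at short wavelengths. Stability is therefore a question of regularity, and our aim is to find the Sobolev exponent at which it sets in.

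\subsection{Related results}

When both fluids have pressure and friction, small solutions are global and decay; see \cite{AJ,Peng,WW}. In that case smallness in $H^3$ suffices \cite{WW}. Friction in only one fluid leads to dissipation of regularity-loss type in the sense of \cite{UDK}. Results on the torus for such models, with pressure in both fluids, are surveyed in \cite[Section 1.2]{CTZ}.

The closest work is that of Choi, Tang and Zou \cite{CTZ}, which to our knowledge contains the only previous global theorem for \eqref{main1}. They take $P(\rho)=\rho^\gamma$, $\gamma>1$, and $\curl u_1(0)=0$. Their smallness condition amounts to the smallness at $t=0$ of
\[
\|\rho_1-1\|_{H^{N-1}}+\|(u_1,\rho_2-1,u_2)\|_{H^N}+\|\rho_1-\rho_2\|_{\dot H^{-1}}+\|\rho_2-1\|_{\dot H^{-1}},\qquad N\ge10.
\]
They show that the damping rate at frequency $\xi$ is of order $|\xi|^{-4}$, and they spend derivatives to make the Lipschitz norm decay like $t^{-5/4}$.

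For one-fluid models without friction, global irrotational solutions were constructed by dispersive methods in \cite{Guo,GP}. Ertzbischoff, Jurja and Widmayer \cite{EJW} recently treated pressureless ions with Boltzmann electrons, for smooth data that are small in a spatially weighted norm. For a cold fluid on a fixed background, the breaking of small radial oscillations goes back to Dawson \cite{Daw}; rigorous results are due to Rozanova \cite{Roz} and Carrillo and Shu \cite{CS}.

\subsection{Main results}

We write
\[
a=\rho_1-1,\quad u=u_1,\quad n=\rho_2-1,\quad v=u_2,\quad E=\nabla\Phi,\qquad W=(u,E,n,v),
\]
and indicate initial values by the subscript $0$. Since $a=n+\dv E$, the vector $W$ determines the solution, and
\[
\|W\|_{H^s}\sim\|a\|_{H^{s-1}}+\|(u,n,v)\|_{H^s}+\|\rho_1-\rho_2\|_{\dot H^{-1}} .
\]
The last term is the $L^2$ norm of the electric field.

\begin{thm}\label{thm-main}
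Let $s>7/2$. There are $\varepsilon_0,C>0$, depending only on $s$ and $P$, with the following property. If
\[
\curl u_0=0,\qquad \varepsilon:=\|W_0\|_{H^s}\le\varepsilon_0,
\]
then \eqref{main1} has a unique global classical solution $W\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. It satisfies $\rho_1,\rho_2\ge1/2$ and
\begin{equation}\label{main-bound}
\sup_{t\ge0}\|W(t)\|_{H^s}^2+\int_0^\infty\Big(\|(u,E,\nabla n)\|_{H^{s-2}}^2+\|v\|_{H^{s-1}}^2\Big)dt\le C\varepsilon^2,
\qquad \lim_{t\to\infty}\|W(t)\|_{H^s}=0 .
\end{equation}
If $\cI:=\varepsilon+\|n_0\|_{\dot H^{-1}}$ is finite, though not necessarily small, then
\begin{equation}\label{decay1}
\|W(t)\|_{L^2}\le C\cI(1+t)^{-\frac12}.
\end{equation}
If moreover $s>13/2$, then for all integers $1\le k<s-4$ and $0\le j<s-13/2$,
\begin{equation}\label{decay2}
\|(u,E,v)(t)\|_{H^k}+\|\nabla n(t)\|_{H^{k-1}}\le C\cI(1+t)^{-1},\qquad
\|W(t)\|_{W^{j,\infty}}\le C\cI(1+t)^{-\frac54}.
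\end{equation}
\end{thm}

The Cauchy problem has unique local solutions in $H^s$ for all $s>5/2$ (Theorem \ref{thm-local}). Our second result shows that the equilibrium is unstable in the part of this range below $7/2$.

\begin{thm}\label{thm-infl}
Let $5/2<s<7/2$ and $0<\varepsilon<1$. There is a radial, hence irrotational, field $u_0\in C_c^\infty(\R^3)$ with $\|u_0\|_{H^s}\le\varepsilon$ such that the solution with data $W_0=(u_0,0,0,0)$ satisfies $\|W(t)\|_{H^s}>1/\varepsilon$ at some time in its interval of existence.
\end{thm}

\begin{rem}
Theorem \ref{thm-main} contains \cite[Theorem 1.1]{CTZ}. The density variable used there is $a_2=cn+O(n^2)$, and $L^{6/5}\subset\dot H^{-1}$, so the initial norm of \cite{CTZ} controls $\cI$. The four decay estimates of that theorem follow from \eqref{decay1} and \eqref{decay2} with $k=3$, $j=2$, and thus hold as soon as $s>17/2$. For global stability, the condition $N\ge10$ becomes $N\ge4$, and $N=3$ is impossible.
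\end{rem}

\begin{rem}
We do not treat the endpoint $s=7/2$. Also, Theorem \ref{thm-infl} disproves stability but does not assert that a singularity forms.
\end{rem}

\subsection{Analytical challenges and proof strategy}

\subsubsection*{Three time scales}
The following heuristic explains the exponent. A plasma oscillation of frequency $\lambda\gg1$ disperses in time $\lambda^2$ and is damped in time $\lambda^4$. If $|\nabla u|\sim\eta$, the nonlinearity acts in time $\eta^{-2}$, because the quadratic interactions are nonresonant. A wave concentrated at scale $\lambda^{-1}$ with unit $H^s$ norm has $\eta=\lambda^{5/2-s}$. Damping thus acts before the nonlinearity only if $s>9/2$, whereas dispersion does so if $s>7/2$.

\subsubsection*{Removing the quadratic terms}
Near this exponent the Lipschitz norm is not expected to be integrable in time. We remove the quadratic terms by a normal form in the sense of Shatah \cite{Sha}, taken along the material derivative so that no regularity is lost. The transport velocity is still linear in the solution. It becomes quadratic once the oscillating part of the particle displacement is subtracted from the coordinates, as in the Lagrangian-mean theory of Andrews and McIntyre \cite{AM}.

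\subsubsection*{Dispersion in the presence of a rough drift}
The remaining drift is too rough for a perturbative use of Strichartz estimates. We prove bilinear $L^2_{t,x}$ bounds instead, using interaction functionals of the kind introduced in \cite{CKSTT,PV}. The idea of closing a cubic quasilinear problem with such bounds is due to Ifrim and Tataru \cite{IT}. It was extended in \cite{IPT} to dispersion relations with indefinite Hessian, which is also the situation here. Our implementation combines a Whitney decomposition as in \cite{TVV} with a weight modelled on Doi's escape function \cite{Doi}. The gain from transversality exactly pays for commuting the drift with the frequency localizations.

\subsubsection*{Phase mixing below the threshold}
For $s<7/2$ the second fluid is negligible on the nonlinear time scale. Dawson's mechanism \cite{Daw} then applies: neighbouring spherical shells have different periods and drift out of phase.

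\medskip
Section \ref{S2} fixes notation and tools, and Section \ref{S3} gives the reformulation and the local theory. Section \ref{S4} describes the linearized flow. The energy estimate is proved in Section \ref{S5} and the bilinear estimate in Section \ref{S6}. Theorems \ref{thm-main} and \ref{thm-infl} are proved in Sections \ref{S7} and \ref{S8}. Appendix \ref{app} deals with local existence.

\section{Preliminaries}\label{S2}

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $L^pL^q$ for $L^p(0,T;L^q(\R^3))$, and $\br x=(1+|x|^2)^{1/2}$. Implicit constants never depend on $T$. The projection onto gradients is $\mathbb Q=\nabla\Delta^{-1}\dv$, and $Mf$ is the Hardy--Littlewood maximal function of $|f|$ in $x$.

Frequencies $\lambda,\mu,\nu$ range over $\{1,2,4,\dots\}$. We fix a Littlewood--Paley decomposition $1=\sum\Pi_\lambda$ with real radial symbols, supported in $|\xi|\le2$ for $\lambda=1$ and in $\lambda/2\le|\xi|\le2\lambda$ otherwise, and we set $f_\lambda=\Pi_\lambda f$. A \emph{bump at frequency $\lambda$} is a symbol $\psi$ supported in $\lambda/4\le|\xi|\le4\lambda$ with $|\partial^\alpha\psi|\lesssim\lambda^{-|\alpha|}$ for $|\alpha|\le100$. For $\kappa>0$ and a parameter $0<\sigma\le1/2$, put
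\[
\phi_\kappa(x)=\kappa^3\br{\kappa x}^{-10},\qquad k_\kappa(x)=\kappa^3\br{\kappa x}^{-3+\sigma}.
\]

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem-prod}
The following estimates hold:
\begin{align}
\|fg\|_{H^k}+\|f\nabla g\|_{H^{k-1}}&\lesssim\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k},&&k>1,\label{tame}\\
\|fg\|_{H^k}&\lesssim\|\nabla f\|_{H^{r-1}}\|g\|_{H^k},&&f\in H^r,\ r>\tfrac32,\ 0\le k\le r,\label{prod}\\
\Big(\sum_\lambda\lambda^{2k}\|[\Pi_\lambda,f]\nabla g\|_2^2\Big)^{\frac12}&\lesssim\|\nabla f\|_\infty\|g\|_{H^k}+\|\nabla g\|_\infty\|f\|_{H^k},&&k>0.\label{LPcomm}
\end{align}
\end{lem}

These are standard consequences of the paraproduct decomposition; see \cite[Chapter 2]{BCD}. In \eqref{prod} one uses $\|\Pi_1f\|_\infty\lesssim\|\nabla f\|_2$ for the low frequencies of $f$.

\begin{lem}\label{lem-weight}
We have
\begin{equation}\label{kk}
Mk_\mu\lesssim k_\mu,\qquad k_\mu*\phi_\kappa\lesssim(\mu/\kappa)^\sigma k_\kappa .
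\end{equation}
If $\Gamma>0$ and $M(\Gamma^2)\lesssim\Gamma^2$, then, uniformly in $\kappa$,
\begin{equation}\label{weight}
M\Gamma\lesssim\Gamma,\qquad\|\Gamma Mf\|_2\lesssim\|\Gamma f\|_2,\qquad\|\Gamma^{\pm1}(\phi_\kappa*f)\|_2\lesssim\|\Gamma^{\pm1}f\|_2 .
\end{equation}
\end{lem}

\begin{proof}
The average of $k_1$ over $B(0,r)$ is $O(\br r^{\sigma-3})$, and $k_1\sim k_1(x)$ on $B(x,\br x/2)$. This gives the first bound in \eqref{kk}. The second follows from $k_\mu\le\mu^\sigma|x|^{\sigma-3}$. The first two bounds in \eqref{weight} follow from the Cauchy--Schwarz inequality and from the inequality $\int(Mf)^2w\lesssim\int|f|^2Mw$ of \cite{FS}. The last follows from $|\phi_\kappa*f|\lesssim Mf$ for the sign $+$, and by duality for the sign $-$.
\end{proof}

\begin{lem}\label{lem-comm}
Let $w$ be a $C^1$ vector field with bounded gradient, and let $w^\sharp=M(\nabla w)$. Then
\begin{equation}\label{haj}
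|w(x)-w(y)|\lesssim|x-y|\big(w^\sharp(x)+w^\sharp(y)\big).
\end{equation}
If a kernel $K$ satisfies $|K|+|x||\nabla K|\le A\phi_\kappa$, then
\begin{equation}\label{comm}
\big|[w\cdot\nabla,K*]g\big|\lesssim A\big(w^\sharp\,(\phi_\kappa*|g|)+\phi_\kappa*(w^\sharp|g|)\big).
\end{equation}
In particular this holds for a bump at frequency $\lambda$, with $\kappa=\lambda$ and $A\lesssim1$.
\end{lem}

\begin{proof}
Inequality \eqref{haj} is classical; see \cite{Haj}. After an integration by parts, the commutator is the integral operator with kernel $(w(x)-w(y))\cdot\nabla K(x-y)+K(x-y)\dv w(y)$.
\end{proof}

\section{Reformulation and basic energy estimate}\label{S3}

Let $h=P'(\rho_2)/\rho_2$. For positive densities and $\curl u=0$, system \eqref{main1} reads
\begin{equation}\label{main2}
\partial_tW=\cA W+\cN,\qquad \cA W=\big(E,\ \mathbb Qv-u,\ -\dv v,\ -c^2\nabla n-E-v\big),
\end{equation}
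where
\[
\cN_1=-u\cdot\nabla u,\quad \cN_2=-\mathbb Q(au-nv),\quad \cN_3=-\dv(nv),\quad \cN_4=-v\cdot\nabla v-(h-c^2)\nabla n .
\]

\subsection{Local well-posedness}

\begin{thm}\label{thm-local}
Let $s>5/2$, and let $W_0\in H^s$ with $\curl E_0=0$ and both densities bounded away from zero. Then \eqref{main1} has a unique maximal solution $W\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$, and $\sum_\lambda\lambda^{2s}\|W_\lambda\|_{L^\infty L^2}^2<\infty$ for every $T<T^*$. If $\|W\|_{H^s}$ and $\|1/\rho_2\|_\infty$ are bounded on $[0,T^*)$, then $T^*=\infty$. The condition $\curl u=0$ is propagated.
\end{thm}

The proof is given in Appendix \ref{app}.

\subsection{Basic estimates}

Define $H$ by $H''(\rho)=P'(\rho)/\rho$ and $H(1)=H'(1)=0$. Testing the momentum equations with the velocities gives the energy identity
\[
\frac d{dt}\int\Big(\frac12\rho_1|u|^2+\frac12\rho_2|v|^2+H(\rho_2)+\frac12|E|^2\Big)dx+\int\rho_2|v|^2dx=0 .
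\]
Hence, as long as $|a|,|n|\le1/2$,
\begin{equation}\label{L2}
\|W(t)\|_2\lesssim\|W(t')\|_2,\qquad t'\le t .
\end{equation}
We also introduce
\[
\cD=\|(u,E,\nabla n)\|_{H^{s-2}}+\|v\|_{H^{s-1}},\qquad \|W\|_*=\|W\|_2+\|n\|_{\dot H^{-1}} .
\]

\begin{lem}\label{lem-N}
If $s>7/2$ and $\|W\|_{H^s}$ is small, then
\begin{align}
\|W\|_\infty+\|\nabla(n,v)\|_\infty&\lesssim\cD,\label{N0}\\
\|\cN\|_*+\|\cN\|_{H^{s-3}}+\|(\cN_3,\cN_4)\|_{H^{s-2}}+\|au\|_2&\lesssim\cD^2,\label{N1}\\
\|\cN\|_*+\|\cN\|_{H^{s-1}}&\lesssim\|W\|_\infty\|W\|_{H^s}.\label{N2}
\end{align}
\end{lem}

\begin{proof}
Since $s-2>3/2$, \eqref{N0} is the Sobolev embedding. Note that $a=n+\dv E$, $\|\cN_3\|_{\dot H^{-1}}\le\|nv\|_2$, and $\|\nabla h\|_{H^{s-2}}\lesssim\|\nabla n\|_{H^{s-2}}$. Then \eqref{N1} follows from \eqref{prod}, with $r=s-2$ for $u\cdot\nabla u$ and $u\dv E$, and with $r=s-1$ for the other terms. Estimate \eqref{N2} follows from \eqref{tame}.
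\end{proof}

\section{Linear spectral analysis}\label{S4}

The eigenvalues below were computed in \cite[Section 4]{CTZ}. We rederive what we need in the variables $W$.

Under the linear flow, the divergence-free part of $v$ decays like $e^{-t}$. The rest of $W$ is described by $U=(a,q,n,\dv v)$, where $q=\dv u$, and
\[
\partial_ta=-q,\quad\partial_tq=a-n,\quad\partial_tn=-\dv v,\quad\partial_t\dv v=(1-c^2\Delta)n-a-\dv v .
\]
The eigenvalues at frequency $\xi$ are the roots $z$ of
\begin{equation}\label{char}
(z^2+1)(z^2+z+1+c^2|\xi|^2)=1 .
\end{equation}
Substitution shows that left and right eigenvectors are
\begin{equation}\label{eigvec}
\mathbf l(z)=\big(-z,\,1,\,-(1+z)(1+z^2),\,1+z^2\big),\qquad \mathbf r(z)=\big(1,\,-z,\,1+z^2,\,-z(1+z^2)\big),
\end{equation}
with $\mathbf l\cdot\mathbf r=-2z-(1+2z)(1+z^2)^2$.

\subsection{Low- and middle-frequency analysis}

\begin{lem}\label{lem-low}
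Let $W(t)=e^{t\cA}W_0$ and $W'=(u,E,v)$. On every bounded set of frequencies there is $c_1>0$ such that
\begin{align*}
|\widehat n(t)|&\lesssim e^{-c_1|\xi|^2t}\big(|\widehat n_0|+|\xi||\widehat{W_0'}|\big)+e^{-c_1t}|\widehat W_0|,\\
|\widehat{W'}(t)|&\lesssim|\xi|e^{-c_1|\xi|^2t}\big(|\widehat n_0|+|\xi||\widehat{W_0'}|\big)+e^{-c_1t}|\widehat W_0| .
\end{align*}
\end{lem}

\begin{proof}
In terms of $\widehat n$ and the components of $\widehat u,\widehat E,\widehat v$ along $\xi$, the matrix of $\cA$ is affine in $|\xi|$. At $\xi=0$ it is the direct sum of $0$, acting on $\widehat n$, and a block with the Hurwitz polynomial $z^3+z^2+2z+1$. For small $\xi$ there is therefore one eigenvalue near $0$, equal to $-c^2|\xi|^2+O(|\xi|^4)$ by \eqref{char}. Its left and right eigenvectors are within $O(|\xi|)$ of the $n$-direction. The other eigenvalues stay away from the imaginary axis. This proves the claim near $\xi=0$.

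For $\xi\ne0$ the Hurwitz determinants of \eqref{char} are $1$, $1+c^2|\xi|^2$, $1$, $c^2|\xi|^2$. They are positive, so the decay is uniformly exponential on compact annuli.
\end{proof}

\subsection{High-frequency analysis}

Divide \eqref{char} by $|\xi|^2$. By the implicit function theorem there is a root $\tau(\xi)$, analytic in $|\xi|^{-2}$ for large $\xi$, with
\[
\tau=i-\frac{i}{2c^2}|\xi|^{-2}-\Big(\frac12+\frac i8\Big)c^{-4}|\xi|^{-4}+O(|\xi|^{-6}).
\]
The other roots are $\bar\tau$ and two \emph{fast} roots $-\frac12\pm ic|\xi|+O(|\xi|^{-1})$. Put $\beta=\im\tau$. We fix a dyadic number $R\ge2^8$ so large that, on $|\xi|\ge R/16$, the roots are simple, the fast roots have real part at most $-1/4$, $\tau-i$ is a symbol of order $-2$, and
\begin{equation}\label{tau}
|\tau-i|\le\tfrac14,\qquad-\re\tau\sim|\xi|^{-4},\qquad\partial_{|\xi|}\beta\sim|\xi|^{-3},\qquad-\partial^2_{|\xi|}\beta\sim|\xi|^{-4}.
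\end{equation}
For unit vectors $\omega_1,\omega_2$ we have
\[
|\nabla\beta(r_1\omega_1)-\nabla\beta(r_2\omega_2)|^2=|\beta'(r_1)-\beta'(r_2)|^2+\beta'(r_1)\beta'(r_2)|\omega_1-\omega_2|^2 .
\]
Hence, in the same region,
\begin{equation}\label{transv}
|\nabla\beta(\xi)-\nabla\beta(\xi')|\gtrsim\mu^{-4}|\xi-\xi'|\qquad\text{if }|\xi|\sim|\xi'|\sim\mu .
\end{equation}

\begin{lem}\label{lem-high}
For $|\xi|\ge R$ the four spectral projectors are uniformly bounded in the norm $|\widehat W|$. On the range of each fast projector, $|(\widehat a,\widehat q)|\lesssim|\xi|^{-1}|\widehat W|$. Moreover, for some $c_2>0$,
\begin{equation}\label{high}
\|e^{t\cA}W_\lambda\|_2\lesssim e^{-c_2t\lambda^{-4}}\|W_\lambda\|_2,\qquad\lambda\ge2 .
\end{equation}
\end{lem}

\begin{proof}
On longitudinal vectors, $|\widehat W|\sim|\xi|^{-1}|(\widehat U_1,\widehat U_2,\widehat U_4)|+|\widehat U_3|$. For $z=\tau,\bar\tau$, the vector $\mathbf r$ has norm $\sim|\xi|^{-1}$, the functional $\mathbf l$ has norm $O(|\xi|)$, and $|\mathbf l\cdot\mathbf r|\sim1$. For a fast root these three quantities are of order $|\xi|^2$, $|\xi|^3$, $|\xi|^5$, and $|(\mathbf r_1,\mathbf r_2)|\sim|\xi|$. This gives the first two claims. Together with \eqref{tau} and Lemma \ref{lem-low}, they give \eqref{high}.
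\end{proof}

\subsection{The oscillating mode}

Let $\chi$ be smooth, real and radial, with $\chi=0$ for $|\xi|\le R$ and $\chi=1$ for $|\xi|\ge2R$. Define
\[
Z=\chi(D)\,\mathbf l(\tau(D))\cdot U .
\]
For the linear flow, $\partial_tZ=\tau(D)Z$. By \eqref{eigvec},
\begin{equation}\label{ZW}
\|Z_\lambda\|_2\lesssim\lambda\|W_\lambda\|_2,\qquad \|Z_\lambda-(q_\lambda-i\dv E_\lambda)\|_2\lesssim\|W_\lambda\|_2 .
\end{equation}
The contribution of the modes $\tau,\bar\tau$ to the first fluid is
\[
(a^o,q^o)=2\re\Big[\frac{(\mathbf r_1,\mathbf r_2)}{\mathbf l\cdot\mathbf r}(\tau(D))\,Z\Big],\qquad u^o=\nabla\Delta^{-1}q^o .
\]
Note that $q^o-\re Z$ is the real part of a multiplier of order $-2$ applied to $Z$. We set
\begin{equation}\label{split}
Y=(a,\nabla u),\qquad Y^o=(a^o,\nabla u^o),\qquad p=\Pi_1a,\qquad Y^\flat=Y-Y^o-(p,0).
\end{equation}
Since $\nabla u=\nabla^2\Delta^{-1}q$, the remainder $Y^\flat$ is the sum of $(1-\chi(D))Y-(p,0)$ and the contribution of the fast modes of $\chi(D)W$.

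\section{Normal form and high-order energy estimates}\label{S5}

In this section and the next, $s>7/2$, $\sigma=\min\{\frac12,\frac{2s-7}3\}$, and $W$ is a nonzero solution on $[0,T]$ with $\curl u=0$. We write $D_t=\partial_t+u\cdot\nabla$.

\subsection{The bootstrap quantities}

Let
\begin{align*}
e_1&=\|\Pi_1W\|_{L^\infty L^2}+\|\Pi_1(u,E,\nabla n,v)\|_{L^2L^2},\\
e_\lambda&=\|W_\lambda\|_{L^\infty L^2}+\lambda^{-2}\|W_\lambda\|_{L^2L^2}+\lambda^{-1}\|(n_\lambda,v_\lambda)\|_{L^2L^2},\qquad\lambda\ge2,
\end{align*}
and define $G(t,x)\ge0$ by $G^2=\sum_\mu\mu^{2\sigma}k_\mu*|Z_\mu|^2$. The quantities to be controlled are
\[
\cE^2=\sum_\lambda\lambda^{2s}e_\lambda^2,\qquad \cB^2=\sum_\lambda\lambda^{2s-2}\|GZ_\lambda\|_{L^2L^2}^2,\qquad\delta=\cE+\cB^{1/2}.
\]
We assume that $\delta\le\delta_0$, where $\delta_0$ is a small constant. From the definitions, \eqref{ZW}, and $k_\mu\le\mu^3$,
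\begin{equation}\label{basic}
\varepsilon+\|W\|_{L^\infty H^s}+\|G\|_{L^\infty L^\infty}+\|\cD\|_{L^2\cap L^\infty(0,T)}\lesssim\cE\le\delta .
\end{equation}

\begin{lem}\label{lem-flat}
The function $\ell(t)=\|\nabla p\|_\infty+\|D_tp\|_\infty+\sup_\mu\mu^\sigma\|Y^\flat_\mu\|_\infty$ satisfies $\|\ell\|_{L^1\cap L^\infty(0,T)}\lesssim\delta$.
\end{lem}

\begin{proof}
The $L^\infty$ bound follows from the Sobolev embedding and the continuity equation. By \eqref{N1}, $\|\cN\|_{L^1H^{s-3}}\lesssim\delta^2$. Duhamel's formula and Lemma \ref{lem-low} give
\[
\int_0^T\!\!\int_{|\xi|\le2R}|\xi||\widehat W|\,d\xi\,dt\lesssim\int_{|\xi|\le2R}|\xi|^{-1}\Big(|\widehat W_0|+\int_0^T|\widehat\cN|\,dt\Big)d\xi\lesssim\delta,
\]
because $|\xi|^{-1}$ is locally square integrable. This bounds $\nabla p$, $\Pi_1q$ and $(1-\chi(D))Y-(p,0)$ in $L^1L^\infty$; note that $a-p$ has no frequencies below $1$. The identity $D_tp=-\Pi_1q-\Pi_1\dv(au)+u\cdot\nabla p$ and \eqref{N1} then bound $D_tp$.

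The fast modes are exponentially damped, so by Duhamel's formula the fast parts of $\chi(D)W$ are $O(\delta)$ in $L^1H^{s-3}$. By Lemma \ref{lem-high}, their contribution to $Y^\flat$ is $O(\delta)$ in $L^1H^{s-2}$. This suffices, since $s-2>\frac32+\sigma$.
\end{proof}

We collect all coefficients in one weight:
\[
\Gamma(t,x)^2=\delta^{-2}G(t,x)^2+\theta(t)^2,\qquad\theta^2=\delta^{-2}\cD^2+\delta^{-1}\ell+e^{-t}.
\]
Then $0<\Gamma\lesssim1$ and $\|\theta\|_{L^2(0,T)}\lesssim1$. By \eqref{kk}, $M(\Gamma^2)\lesssim\Gamma^2$, so \eqref{weight} holds at each time. We use the norms
\begin{align*}
\|f\|_{\cS}&=\|f\|_{L^\infty L^2}+\|f\|_{L^2L^2},\\
\|f\|_{\cX_\lambda}&=\|f\|_{L^\infty L^2}+\lambda^{-2}\|f\|_{L^2L^2}+\|\Gamma f\|_{L^2L^2},\\
\|F\|_{\cY_\lambda}&=\inf_{F=F_1+F_2+F_3}\big(\|F_1\|_{L^1L^2}+\lambda^2\|F_2\|_{L^2L^2}+\|\Gamma^{-1}F_3\|_{L^2L^2}\big).
\end{align*}
They satisfy $\|f\|_{\cX_\lambda}\lesssim\|f\|_\cS$ and $\iint|fF|\,dx\,dt\le\|f\|_{\cX_\lambda}\|F\|_{\cY_\lambda}$.

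Next we define a frequency envelope in the sense of \cite{Tao}:
\[
d_\lambda=\sum_\nu\min\Big\{\frac\nu\lambda,\Big(\frac\nu\lambda\Big)^s\Big\}\Big(\nu e_\nu+\delta^{-1}\|GZ_\nu\|_{L^2L^2}+\delta^{-1}\nu^{-1}\|\Pi_\nu(\cN_3,\cN_4)\|_{L^1L^2\cap L^2L^2}\Big).
\]
We have $2d_{2\lambda}\le d_\lambda\le2^sd_{2\lambda}$. Together with Young's inequality for sequences, \eqref{N1} and \eqref{ZW}, this gives
\begin{equation}\label{env}
\sum_\lambda\lambda^{2s-2}d_\lambda^2\lesssim\delta^2,\qquad\|Z_\lambda\|_{\cX_\lambda}\lesssim d_\lambda,\qquad\sum_{\mu\vee\nu\ge\lambda/16}(\mu\wedge\nu)^{-\sigma}d_{\mu\vee\nu}\lesssim d_\lambda .
\end{equation}
Here $\vee$ and $\wedge$ denote maximum and minimum.

We say that a function $f$ on $[0,T]\times\R^3$ is
\begin{itemize}
\item of \emph{type} $\mathrm I_\mu$ if $|f|\lesssim\delta\mu^{-\sigma}\Gamma$ and, when $\mu\ge4$, $\|f\|_{L^\infty L^2}+\|\Gamma f\|_{L^2L^2}\lesssim d_\mu$;
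\item of \emph{type} $\mathrm{II}_\mu$ if $|f|\lesssim\delta\mu^{-\sigma}\Gamma^2$ and, when $\mu\ge4$, $\|f\|_{L^2L^2}\lesssim d_\mu$.
\end{itemize}
No frequency localization is required. By \eqref{weight}, both types are preserved by $M$. If $\mu\vee\nu\ge4$, then using the pointwise bound on the factor with the smaller index, we find
\begin{align}
\|fg\|_{\cS}&\lesssim\delta(\mu\wedge\nu)^{-\sigma}d_{\mu\vee\nu}&&\text{for $f$ of type $\mathrm I_\mu$ and $g$ of type $\mathrm I_\nu$},\label{I-I}\\
\|\Gamma^{-1}fg\|_{L^2L^2}&\lesssim\delta(\mu\wedge\nu)^{-\sigma}d_{\mu\vee\nu}&&\text{for $f$ of type $\mathrm I_\mu$ and $g$ of type $\mathrm{II}_\nu$}.\label{I-II}
\end{align}

\begin{lem}\label{lem-types}
If $\psi$ is a bump at frequency $\mu$, then $\psi(D)Z$ is of type $\mathrm I_\mu$. So are $Y_\mu$, $Y^o_\mu$, $p_\mu$ and $Y^\flat_\mu$. In addition, $Y^\flat_\mu$ is of type $\mathrm{II}_\mu$.
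\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\psi(D)Z|\lesssim\sum_{\nu\sim\mu}\phi_\nu*|Z_\nu|\lesssim\mu^{-\sigma}G$. The norm bounds follow from \eqref{weight} and \eqref{env}. This also covers $Y^o_\mu$. Next, $\|p\|_\infty\lesssim\cD\le\delta\Gamma$, and $p_\mu=0$ for $\mu\ge4$. Finally, $|Y_\mu^\flat|\le\mu^{-\sigma}\ell\le\delta\mu^{-\sigma}\Gamma^2$, and $\|Y^\flat_\mu\|_2\lesssim\mu^{-1}\|W_\mu\|_2$ by Lemma \ref{lem-high}. Hence $\|Y_\mu^\flat\|_\cS\lesssim\mu e_\mu\le d_\mu$ for $\mu\ge4$.
\end{proof}

\subsection{The normal form}

Let $\psi$ be a bump at frequency $\lambda$. We may assume $\lambda\ge R/2$, since otherwise $\psi(D)Z=0$. Writing $\psi_j$ for $\psi_j(D)$, we have
\[
\psi(D)Z=\psi_1a+\psi_2q+\lambda^{-2}(\psi_3n+\psi_4\dv v),\qquad\psi_1=-\tau\chi\psi,\quad\psi_2=\chi\psi,
\]
where all $\psi_j$ are bumps at frequency $\lambda$. The nonlinear terms in the equations for $a$ and $q$ are $-u\cdot\nabla a-qa$ and $-u\cdot\nabla q-\operatorname{tr}(\nabla u\nabla u)$. Therefore
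\begin{equation}\label{Rpsi}
R_\psi:=D_t\psi(D)Z-\tau(D)\psi(D)Z=Q_\psi(Y,Y)+H_\psi,
\end{equation}
where, for $Y'=(a',\nabla u')$, $Y''=(a'',\nabla u'')$, $q'=\dv u'$ and $q''=\dv u''$,
\begin{align*}
Q_\psi(Y',Y'')&=[u'\cdot\nabla,\psi_1]a''+[u'\cdot\nabla,\psi_2]q''-\psi_1(q'a'')-\psi_2\operatorname{tr}(\nabla u'\nabla u''),\\
H_\psi&=\lambda^{-2}\big\{\psi_3\cN_3+\psi_4\dv\cN_4+u\cdot\nabla(\psi_3n+\psi_4\dv v)\big\}.
\end{align*}
By \eqref{comm},
\begin{equation}\label{Qpt}
|Q_\psi(Y',Y'')|\lesssim MY'\,MY''+\phi_\lambda*(MY'\,MY''),
\end{equation}
and the frequency supports show that $Q_\psi(Y'_\mu,Y''_\nu)=0$ unless $\mu\vee\nu\ge\lambda/16$.

\begin{lem}\label{lem-R}
The function $R_\psi$ is of type $\mathrm{II}_\lambda$, and $\|H_\psi\|_{L^1L^2}\lesssim\delta d_\lambda$.
\end{lem}

\begin{proof}
Apply \eqref{Qpt} to $(Y_\mu,Y_\nu)$ and sum over $\mu\vee\nu\ge\lambda/16$. Lemma \ref{lem-types} gives $|Q_\psi(Y,Y)|\lesssim\delta^2\lambda^{-\sigma}\Gamma^2$, while \eqref{I-I} and \eqref{env} give $\|Q_\psi(Y,Y)\|_{L^2L^2}\lesssim\delta d_\lambda$. By \eqref{N0},
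\[
\|H_\psi\|_2\lesssim\sum_{\nu\sim\lambda}\big(\nu^{-1}\|\Pi_\nu(\cN_3,\cN_4)\|_2+\cD\|(n_\nu,v_\nu)\|_2\big),
\]
which is $O(\delta d_\lambda)$ in $L^1\cap L^2(0,T)$. Bernstein's inequality and \eqref{N1} give $\|H_\psi\|_\infty\lesssim\lambda^{5/2-s}\cD^2\le\delta^2\lambda^{-\sigma}\theta^2$.
\end{proof}

\begin{prop}\label{prop-nf}
For every $\lambda\ge R$ there are $f^\lambda$ and $F^\lambda$ such that
\begin{equation}\label{nf}
D_tf^\lambda=i\Big(1+\frac p2\Big)f^\lambda+(\tau(D)-i)Z_\lambda+F^\lambda,\qquad
\|f^\lambda-Z_\lambda\|_\cS+\|F^\lambda\|_{\cY_\lambda}\lesssim\delta d_\lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be the symbol of $\Pi_\lambda$. We write $\equiv$ for equality up to terms that are $O(\delta d_\lambda)$ in $\cY_\lambda$.

\medskip\noindent\emph{Step 1: the non-oscillating terms.}
Insert \eqref{split} in \eqref{Rpsi}. We have $H_\psi\equiv0$. The terms containing $Y^\flat$ are $\equiv0$ by \eqref{Qpt}, \eqref{I-II}, \eqref{weight} and \eqref{env}. The remaining terms containing $p$ add up to $-\psi_1(u^o\cdot\nabla p+q^op)$, and only frequencies $\sim\lambda$ of $u^o$ and $q^o$ enter. Since $\|\nabla p\|_{L^1L^\infty}\lesssim\delta$, both $\psi_1(u^o\cdot\nabla p)$ and $[\psi_1,p]q^o$ are $O(\delta d_\lambda)$ in $L^1L^2$. Moreover,
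\[
\|\psi_1q^o+i\re Z_\lambda\|_{L^\infty L^2}\lesssim\lambda^{-2}d_\lambda,\qquad\|p\|_{L^2L^\infty}\lesssim\delta .
\]
It follows that
\begin{equation}\label{nf1}
D_tZ_\lambda\equiv\tau(D)Z_\lambda+\frac i2p\,(Z_\lambda+\bar Z_\lambda)+Q_\psi(Y^o,Y^o).
\end{equation}
Next,
\begin{equation}\label{nf2}
(D_t-i)(p\bar Z_\lambda)+2ip\bar Z_\lambda=(D_tp)\bar Z_\lambda+p\,\overline{(\tau(D)-i)Z_\lambda}+p\,\overline{R_\psi}\equiv0,
\end{equation}
where the three terms are placed in the three components of $\cY_\lambda$, in this order.

\medskip\noindent\emph{Step 2: the structure of $Q_\psi(Y^o,Y^o)$.}
Put $Z^+=Z$, $Z^-=\bar Z$, $\tau^+=\tau$, $\tau^-=\bar\tau$. Let $T_{\mathfrak m}$ be the bilinear multiplier with symbol $\mathfrak m(\xi_1,\xi_2)$. We claim that $Q_\psi(Y^o_\mu,Y^o_\nu)$ is a sum of boundedly many terms
\begin{equation}\label{terms}
S\,T_{\mathfrak m}(Z^{\iota_1},Z^{\iota_2}),\qquad S\in\{\mathrm{Id},\psi_1(D),\psi_2(D)\},\quad\iota_1,\iota_2\in\{+,-\},
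\end{equation}
where $\mathfrak m$ is supported in the product of the supports of $\Pi_\mu$ and $\Pi_\nu$, and
\begin{equation}\label{symb}
|\partial_{\xi_1}^{\alpha_1}\partial_{\xi_2}^{\alpha_2}\mathfrak m|\lesssim_{\alpha_1,\alpha_2}\mu^{-|\alpha_1|}\nu^{-|\alpha_2|}.
\end{equation}
This is clear for the last two terms of $Q_\psi$. The commutators act on $q^o_\mu$ and on $a^o_\nu$ or $q^o_\nu$ with the symbol
\[
\frac{\xi_1\cdot\xi_2}{|\xi_1|^2}\big(\psi_j(\xi_2)-\psi_j(\xi_1+\xi_2)\big).
\]
If $\mu\le\lambda$, it vanishes unless $\nu\lesssim\lambda$. Writing the difference as $-\int_0^1\xi_1\cdot\nabla\psi_j(\xi_2+r\xi_1)\,dr$, we get \eqref{symb} with $S=\mathrm{Id}$. If $\mu>\lambda$, it vanishes unless $\nu\lesssim\mu$. The first factor is then bounded, and we treat the two terms separately, with $S=\mathrm{Id}$ and $S=\psi_j(D)$. This proves the claim.

\medskip\noindent\emph{Step 3: division by the phase.}
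Only $\mu,\nu\ge R$ occur. By \eqref{tau}, the phase
\[
\Omega=\tau^{\iota_1}(\xi_1)+\tau^{\iota_2}(\xi_2)-i
\]
is within $1/2$ of $i$, $-i$ or $-3i$. Hence $\mathfrak m/\Omega$ also satisfies \eqref{symb}. Expanding it in a Fourier series, we write $T_{\mathfrak m/\Omega}(Z^{\iota_1},Z^{\iota_2})$ as a sum, with coefficients bounded in $\ell^1$, of products
\[
w=(\psi'(D)Z)^{\iota_1}(\psi''(D)Z)^{\iota_2},
\]
where $\psi',\psi''$ are bumps at frequencies $\mu,\nu$. By \eqref{I-I}, $\|w\|_\cS\lesssim\delta(\mu\wedge\nu)^{-\sigma}d_{\mu\vee\nu}$. By the Leibniz rule and \eqref{Rpsi}, applying $D_t-i$ to $w$ multiplies its symbol by $\Omega$, up to the error
\[
(R_{\psi'})^{\iota_1}(\psi''(D)Z)^{\iota_2}+(\psi'(D)Z)^{\iota_1}(R_{\psi''})^{\iota_2}.
\]
This error obeys \eqref{I-II} by Lemma \ref{lem-R}, and by \eqref{weight} it still does after $S$ is applied. Finally, $|\nabla u|\lesssim\delta\Gamma$, so \eqref{comm} and \eqref{weight} give
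\[
\|\Gamma^{-1}[D_t,S]w\|_{L^2L^2}\lesssim\delta\|w\|_{L^2L^2}.
\]
Let $B$ be the sum of $S\,T_{\mathfrak m/\Omega}(Z^{\iota_1},Z^{\iota_2})$ over all terms \eqref{terms} with $\mu\vee\nu\ge\lambda/16$. The series converges in $C([0,T];H^1)\cap C^1([0,T];L^2)$, because $Z$ is bounded in $H^{s-1}$, $\partial_tZ$ is bounded in $H^{s-2}$, and $s>7/2$. By \eqref{env},
\begin{equation}\label{nf3}
\|B\|_\cS\lesssim\delta d_\lambda,\qquad(D_t-i)B\equiv Q_\psi(Y^o,Y^o).
\end{equation}

Set $f^\lambda=Z_\lambda+\frac14p\bar Z_\lambda-B$. Since $|p|\lesssim\delta\Gamma$, we have $\|f^\lambda-Z_\lambda\|_\cS\lesssim\delta d_\lambda$ and $p(f^\lambda-Z_\lambda)\equiv0$. Now \eqref{nf} follows from \eqref{nf1}, \eqref{nf2} and \eqref{nf3}.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{prop-energy}
We have $\cE^2\lesssim\varepsilon^2+\delta^3$.
\end{prop}

\begin{proof}
\emph{Step 1: the oscillating mode.} Let $\lambda\ge R$. Since $p$ is real, the continuity equation and \eqref{nf} give
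\[
\frac12\frac d{dt}\int\rho_1|f^\lambda|^2dx=\re\int\rho_1\overline{f^\lambda}\big((\tau(D)-i)Z_\lambda+F^\lambda\big)dx .
\]
As $|a|\lesssim\delta\Gamma$, we have $\|\rho_1f^\lambda-Z_\lambda\|_{L^2L^2}\lesssim\delta d_\lambda$. Also $\|(\tau(D)-i)Z_\lambda\|_{L^2L^2}+\|f^\lambda\|_{\cX_\lambda}\lesssim d_\lambda$. Integrating in time and using $-\re\tau\sim|\xi|^{-4}$, we obtain
\begin{equation}\label{Zen}
\|Z_\lambda\|_{L^\infty L^2}^2+\lambda^{-4}\|Z_\lambda\|^2_{L^2L^2}\lesssim\lambda^2\|W_\lambda(0)\|_2^2+\delta d_\lambda^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the second fluid.} We subtract its leading response to the oscillation by setting
\[
n^*=n_\lambda+c^{-2}\Delta^{-1}\dv E_\lambda,\qquad v^*=v_\lambda+c^{-2}\Delta^{-1}u_\lambda .
\]
From \eqref{main2},
\begin{align*}
(\partial_t+v\cdot\nabla)n^*+\rho_2\dv v^*&=c^{-2}\Delta^{-1}\dv v_\lambda+J_1,\\
(\partial_t+v\cdot\nabla)v^*+h\nabla n^*+v^*&=c^{-2}\Delta^{-1}(u_\lambda+E_\lambda)+J_2,
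\end{align*}
where
\begin{align*}
J_1&=-[\Pi_\lambda,v\cdot\nabla]n-[\Pi_\lambda,n]\dv v+c^{-2}\big(v\cdot E_\lambda+n\Delta^{-1}q_\lambda+\Delta^{-1}\dv\Pi_\lambda\cN_2\big),\\
J_2&=-[\Pi_\lambda,v\cdot\nabla]v-[\Pi_\lambda,h]\nabla n+c^{-2}\big((h-c^2)E_\lambda+v\cdot\nabla\Delta^{-1}u_\lambda+\Delta^{-1}\Pi_\lambda\cN_1\big).
\end{align*}
Let $j_\lambda=\|(J_1,J_2)\|_{L^2L^2}$. By \eqref{LPcomm}, \eqref{N0} and \eqref{N2},
\[
\sum_{\lambda\ge R}\lambda^{2s}j_\lambda^2\lesssim\int_0^T\cD^2\|W\|_{H^s}^2dt\lesssim\delta^4 .
\]
Write $A=\|(n^*,v^*)\|_2$, and let $A'$ be the $L^2$ norm of the two right-hand sides. The functions $n,v$ and their first derivatives are $O(\delta)$, and $n^*,v^*$ have frequency $\sim\lambda$. Hence
\begin{align*}
\frac d{dt}\int\big(h|n^*|^2+\rho_2|v^*|^2\big)dx&=-2\|v^*\|_2^2+O(\delta A^2+AA'),\\
\frac d{dt}\int v^*\cdot\nabla(-\Delta)^{-1}n^*\,dx&=-c^2\|n^*\|_2^2+O(\|v^*\|_2A+\delta A^2+AA').
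\end{align*}
Adding a small multiple of the second identity to the first gives $\|(n^*,v^*)\|_\cS\lesssim A(0)+\|A'\|_{L^2(0,T)}$.

Put $y_\lambda=\|(u_\lambda,E_\lambda)\|_{L^\infty L^2}+\lambda^{-2}\|(u_\lambda,E_\lambda)\|_{L^2L^2}$. Then $\|A'\|_{L^2(0,T)}\lesssim\lambda^{-1}\|v^*\|_\cS+y_\lambda+j_\lambda$. For large $\lambda$ the first term is absorbed, and we get
\begin{equation}\label{second}
e_\lambda\lesssim\|(n^*,v^*)\|_\cS+y_\lambda\lesssim\|W_\lambda(0)\|_2+y_\lambda+j_\lambda .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.} Since $u$ and $E$ are real gradients, \eqref{ZW} and \eqref{Zen} give
\[
y_\lambda\lesssim\|W_\lambda(0)\|_2+\delta^{1/2}\lambda^{-1}d_\lambda+\lambda^{-1}e_\lambda .
\]
For $\lambda\ge\lambda_0$, with $\lambda_0$ a large constant, the last term is absorbed in \eqref{second}. Summing with \eqref{env}, we obtain $\sum_{\lambda\ge\lambda_0}\lambda^{2s}e_\lambda^2\lesssim\varepsilon^2+\delta^3$. For $\lambda<\lambda_0$, Lemma \ref{lem-low} and Duhamel's formula give $e_\lambda\lesssim\varepsilon+\|\cN\|_{L^1L^2}\lesssim\varepsilon+\delta^2$.
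\end{proof}

\section{Bilinear estimates}\label{S6}

It remains to estimate $\cB$. Put $m_\lambda=\lambda e_\lambda+\delta d_\lambda$, so that
\begin{equation}\label{m}
m_\lambda\lesssim d_\lambda,\qquad\sum_\lambda\lambda^{2s-2}m_\lambda^2\lesssim\cE^2+\delta^4 .
\end{equation}

\subsection{Mean-flow coordinates}

We have $u^o=\re(\mathfrak n(D)Z)$ for a vector symbol $\mathfrak n$ of order $-1$. Define
\[
\zeta=\re\big((\mathfrak n/\tau)(D)Z\big),\qquad X(t,x)=x-\zeta(t,x).
\]
Then $\nabla\zeta=\re\sum_\mu\psi^\mu(D)Z$ with matrix-valued bumps $\psi^\mu$ at frequency $\mu$, so $|\nabla\zeta|\lesssim\delta\Gamma\lesssim\delta$. Thus $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^3$, uniformly bi-Lipschitz. Write $\wt f=f\circ X^{-1}$ and $V=\wt{D_tX}$. Then
\[
\wt{D_tf}=(\partial_t+V\cdot\nabla)\wt f .
\]
By \eqref{Rpsi}, $D_t\nabla\zeta=\nabla u^o+\re\sum_\mu R_{\psi^\mu}$. Moreover, $\partial_jD_tX=\partial_ju-D_t\partial_j\zeta-\partial_ju\cdot\nabla\zeta$, and $\nabla u-\nabla u^o$ is a component of $Y^\flat$. Lemmas \ref{lem-types} and \ref{lem-R} and the definition of $\Gamma$ therefore give
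\begin{equation}\label{V}
|\nabla V|+\|\nabla\wt p\|_\infty\lesssim\delta\wt\Gamma^2 .
\end{equation}
The bound $M(\wt\Gamma^2)\lesssim\wt\Gamma^2$ survives the bi-Lipschitz change of variables. Let $\wt\cX_\lambda$, $\wt\cY_\lambda$ be the norms defined with $\wt\Gamma$ in place of $\Gamma$, and put
\[
\cT=\partial_t+V\cdot\nabla-i\beta(D)-\frac i2\wt p .
\]

\begin{lem}\label{lem-g}
For every $\lambda\ge R$ there is $g^\lambda$, with frequencies in $\lambda/4\le|\xi|\le4\lambda$, such that
\[
\|g^\lambda-\wt{Z_\lambda}\|_\cS\lesssim\delta d_\lambda,\qquad\|g^\lambda\|_{L^\infty L^2}\lesssim m_\lambda,\qquad\|g^\lambda\|_{\wt\cX_\lambda}+\|\cT g^\lambda\|_{\wt\cY_\lambda}\lesssim d_\lambda .
\]
\end{lem}

\begin{proof}
Let $\psi$ be a bump at frequency $\lambda$ with kernel $K$. The operator $f\mapsto(\psi(D)\wt f)\circ X-\psi(D)f$ has the kernel
\[
K(X(x)-X(y))\det\nabla X(y)-K(x-y).
\]
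By the mean value theorem and \eqref{haj}, applied to $\zeta$, this is $O\big(\delta(\Gamma(x)+\Gamma(y))\phi_\lambda(x-y)\big)$. Hence, at each time,
\begin{equation}\label{compos}
\|\psi(D)\wt f-\wt{\psi(D)f}\|_2\lesssim\delta\|\Gamma f\|_2 .
\end{equation}
Let $\Pi'$ be a bump multiplier at frequency $\lambda$ with $\Pi'\Pi_\lambda=\Pi_\lambda$, and set $g^\lambda=\Pi'\wt{f^\lambda}$. The bound for $g^\lambda-\wt{Z_\lambda}$ follows from \eqref{nf} and \eqref{compos}. It implies the two bounds for $g^\lambda$.

Now transform \eqref{nf} and apply $\Pi'$. With $z=(\tau(D)-i)Z_\lambda$, the result is
\[
\cT g^\lambda=\Pi'\wt{F^\lambda}+\Big[V\cdot\nabla-\frac i2\wt p,\Pi'\Big]\wt{f^\lambda}+\big(\Pi'\wt z-(\tau(D)-i)g^\lambda\big)+(\re\tau)(D)g^\lambda .
\]
The first term is $O(\delta d_\lambda)$ in $\wt\cY_\lambda$ by \eqref{weight}. By \eqref{comm}, \eqref{V} and \eqref{weight}, the second is $\wt\Gamma$ times a function of $L^2L^2$ norm $O(\delta\|\Gamma f^\lambda\|_{L^2L^2})$. For the third, apply \eqref{compos} to $\Pi'$ and to the bump $\lambda^2(\tau(D)-i)\Pi'$. This shows that both $\Pi'\wt z$ and $(\tau(D)-i)g^\lambda$ equal $\wt z$ up to $O(\lambda^{-2}\delta d_\lambda)$ in $L^2L^2$. The last term has $L^2L^2$ norm $O(\lambda^{-4}\|g^\lambda\|_{L^2L^2})=O(\lambda^{-2}d_\lambda)$.
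\end{proof}

\subsection{Transversal interactions}

For a function $g$, put
\[
r[g](t)=\int\big(\wt\Gamma^2|g|^2+|g||\cT g|\big)dx .
\]

\begin{lem}\label{lem-mor}
There is an absolute constant $c_0>0$ with the following property. Let $\kappa>0$, and let $g_1,g_2\in C^1([0,T];L^2)$ have frequencies in compact subsets of $\{|\xi|>R/16\}$. Suppose that on the frequency support of $g_j$,
\[
\beta(\xi)=\beta_j+w_j\cdot\xi+\widehat K_j(\xi),
\]
where $\beta_j\in\R$, $w_j\in\R^3$, and $\widehat K_j$ is a real Schwartz function with
\begin{equation}\label{small}
\eta_j:=\int|y|\br{\kappa y}^3|K_j(y)|\,dy\le c_0|w_1-w_2| .
\end{equation}
Then
\[
\kappa|w_1-w_2|\int_0^T\!\!\iint\frac{|g_1(x)g_2(y)|^2}{\br{\kappa(x-y)}^2}\,dx\,dy\,dt
\lesssim\sum_{t\in\{0,T\}}\|g_1\|_2^2\|g_2\|_2^2+\int_0^T\big(\|g_1\|_2^2\,r[g_2]+\|g_2\|_2^2\,r[g_1]\big)dt .
\]
\end{lem}

\begin{proof}
Since $K_j(-y)=\overline{K_j(y)}$, we have $2\re(i\bar g_j\,K_j*g_j)=\dv\mathbf J_j$, where
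\[
\mathbf J_j(x)=-i\int\!\!\int_0^1yK_j(y)\,\bar g_j(x+\vartheta y)\,g_j(x-(1-\vartheta)y)\,d\vartheta\,dy .
\]
Consequently,
\begin{equation}\label{density}
\partial_t|g_j|^2+\dv\big((V-w_j)|g_j|^2-\mathbf J_j\big)=(\dv V)|g_j|^2+2\re(\bar g_j\cT g_j).
\end{equation}
By \eqref{V}, the right-hand side has $L^1$ norm $O(r[g_j])$.

Choose the first coordinate axis along $w_2-w_1$. Let $\Theta$ be a smooth odd function with $\Theta'>0$ on $(-\frac12,\frac12)$ and $\Theta'=0$ elsewhere. For $z\in\R^3$ and $\alpha=z_1/\br z$, set
\[
b(z)=\Theta(\alpha)\big(2-\br z^{-1}\big),\qquad\omega(z)=\Theta'(\alpha)\br z^{-1}+\br z^{-2}.
\]
Then $b$ is bounded, and
\[
\partial_1b=\Theta'(\alpha)(1-\alpha^2)\br z^{-1}\big(2-\br z^{-1}\big)+\alpha\Theta(\alpha)\br z^{-2}.
\]
Since $\Theta'(\alpha)+\alpha\Theta(\alpha)\gtrsim1$ and $|\nabla\omega|\lesssim\br z^{-2}$, it follows that
\begin{equation}\label{b}
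\partial_1b\gtrsim\omega\ge\br z^{-2},\qquad|\nabla b|\lesssim\omega\lesssim\br z^{-1},\qquad\omega(z+z')\lesssim\br{z'}^3\omega(z).
\end{equation}
Define
\[
I(t)=\iint b(\kappa(x-y))|g_1(x)g_2(y)|^2dx\,dy,\qquad I_\omega(t)=\iint\omega(\kappa(x-y))|g_1(x)g_2(y)|^2dx\,dy,
\]
and differentiate $I$ using \eqref{density}. The constant velocities contribute at least a fixed multiple of $\kappa|w_1-w_2|I_\omega$. By the Cauchy--Schwarz inequality and the last bound in \eqref{b}, the fluxes $\mathbf J_j$ contribute $O(\kappa(\eta_1+\eta_2)I_\omega)$, which is absorbed if $c_0$ is small. The drift enters only through a difference, and by \eqref{haj}, \eqref{V} and \eqref{b},
\[
\big|\kappa(\nabla b)(\kappa(x-y))\cdot(V(x)-V(y))\big|\lesssim\wt\Gamma(x)^2+\wt\Gamma(y)^2 .
\]
Its contribution, like that of the right-hand side of \eqref{density}, is therefore $O(\|g_1\|_2^2r[g_2]+\|g_2\|_2^2r[g_1])$. Integration over $[0,T]$ proves the lemma.
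\end{proof}

\subsection{Summation}

\begin{prop}\label{prop-bil}
We have $\cB^2\lesssim\delta^2(\cE^2+\delta^4)$.
\end{prop}

\begin{proof}
Define
\[
\mathcal J_\mu(f,g)=\int_0^T\!\!\iint k_\mu(x-y)|f(x)g(y)|^2dx\,dy\,dt,\qquad\Xi_{\mu\lambda}=m_\mu^2d_\lambda^2+d_\mu^2m_\lambda^2 .
\]
The main point is the bound
\begin{equation}\label{key}
\mathcal J_\mu(g^\mu,g^\lambda)\lesssim\mu^{5+\sigma}\,\Xi_{\mu\lambda},\qquad R\le\mu\le\lambda .
\end{equation}

\medskip\noindent\emph{Step 1: localization to cubes.}
Fix $\varphi\in C_c^\infty((-1,1)^3)$ whose integer translates sum to $1$. For $\kappa\le\lambda/100$ and $A\in\kappa\mathbb Z^3$, let $g^\lambda_A=\varphi((D-A)/\kappa)g^\lambda$. Only $|A|\sim\lambda$ occurs, and $\sum_A\|g_A^\lambda\|_2^2\lesssim m_\lambda^2$ at each time.

The kernel $K$ of this multiplier satisfies $|K|\lesssim\phi_\kappa$ and $|x|(|K|+|\nabla K|)\lesssim(\lambda/\kappa)\phi_\kappa$. By \eqref{comm} and \eqref{V},
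\[
|g_A^\lambda|\lesssim\phi_\kappa*|g^\lambda|,\qquad
|\cT g^\lambda_A|\lesssim\phi_\kappa*|\cT g^\lambda|+\frac\lambda\kappa\Big(\wt\Gamma^2(\phi_\kappa*|g^\lambda|)+\phi_\kappa*(\wt\Gamma^2|g^\lambda|)\Big).
\]
The right-hand sides do not depend on $A$. Lemma \ref{lem-g} and \eqref{weight} thus give
\begin{equation}\label{r}
\int_0^Tr[g^\lambda]\,dt\lesssim d_\lambda^2,\qquad\int_0^T\sup_Ar[g^\lambda_A]\,dt\lesssim\frac\lambda\kappa\,d_\lambda^2 .
\end{equation}

When Lemma \ref{lem-mor} is applied to $g_j=g_A^\lambda$, we take $w_j=\nabla\beta(A)$ and let $\widehat K_j$ be the first-order Taylor remainder of $\beta$ at $A$, cut off at scale $\kappa$. Then $\eta_j\lesssim\kappa\lambda^{-4}$. When it is applied to $g_j=g^\lambda$, we take $w_j=0$ and let $\widehat K_j$ be $\beta-1$, cut off to $|\xi|\sim\lambda$. Then $\eta_j\lesssim\lambda^{-3}$.

\medskip\noindent\emph{Step 2: separated frequencies.}
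Let $L$ be a large constant and suppose $\lambda\ge L\mu$. Take $\kappa=\mu/L$ and apply Lemma \ref{lem-mor} to the boundedly many pairs $(g_A^\mu,g^\lambda)$. Here $|w_1-w_2|\sim\mu^{-3}$ and $\eta_1+\eta_2\lesssim\mu^{-3}/L$, with constants independent of $L$. We fix $L$ so that \eqref{small} holds. Since $k_\mu\le\mu^3\br{\kappa x}^{-2}$, we obtain $\mathcal J_\mu(g^\mu,g^\lambda)\lesssim\mu^5\Xi_{\mu\lambda}$.

\medskip\noindent\emph{Step 3: comparable frequencies.}
Suppose $\mu\le\lambda<L\mu$. Decompose $\Psi(x,y)=g^\mu(x)g^\lambda(y)$ according to the difference of the two frequencies:
\[
\Psi=\sum_{\nu\lesssim\mu}\Pi_\nu(D_x-D_y)\Psi,\qquad\mathcal J^\nu=\int_0^T\!\!\iint k_\mu(x-y)|\Pi_\nu(D_x-D_y)\Psi|^2dx\,dy\,dt .
\]
For any $\Psi'$, the function $\Pi_\nu(D_x-D_y)\Psi'$ is an average of $\Psi'(x-z,y+z)$ against a kernel that is $O(\phi_\nu(z))$. By the Cauchy--Schwarz inequality and \eqref{kk},
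\begin{equation}\label{avg}
\iint k_\mu(x-y)|\Pi_\nu(D_x-D_y)\Psi'|^2dx\,dy\lesssim\Big(\frac\mu\nu\Big)^\sigma\nu^3\iint\frac{|\Psi'|^2}{\br{\nu(x-y)}^2}\,dx\,dy .
\end{equation}
For $\nu=1$ the damping suffices:
\[
\mathcal J^1\lesssim\mu^\sigma\|g^\mu\|_{L^\infty L^2}^2\|g^\lambda\|_{L^2L^2}^2\lesssim\mu^{4+\sigma}\Xi_{\mu\lambda}.
\]

For $\nu\ge2$ take $\kappa=\nu/L'$, with $L'\gg L$. We may use \eqref{avg} with
\[
\Psi'=\sum_{\nu/4\le|A-B|\le4\nu}g_A^\mu(x)g_B^\lambda(y),
\]
because the other pairs are annihilated by $\Pi_\nu(D_x-D_y)$. Each $A$ and each $B$ occurs in boundedly many of these pairs. For fixed $x-y$, the frequency supports of the summands in the variable $(x+y)/2$ lie within $O(\kappa)$ of $A+B$, so they have bounded overlap. Plancherel's theorem in that variable gives
\[
\mathcal J^\nu\lesssim\Big(\frac\mu\nu\Big)^\sigma\nu^3\sum_{\nu/4\le|A-B|\le4\nu}\int_0^T\!\!\iint\frac{|g^\mu_A(x)g_B^\lambda(y)|^2}{\br{\kappa(x-y)}^2}\,dx\,dy\,dt .
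\]
By \eqref{transv}, $|w_1-w_2|\gtrsim\nu\mu^{-4}$ for each pair, while $\eta_j\lesssim\nu\mu^{-4}/L'$, with constants independent of $L'$. We fix $L'$ so that \eqref{small} holds. Summing Lemma \ref{lem-mor} over the pairs and using \eqref{r}, we find
\[
\mathcal J^\nu\lesssim\Big(\frac\mu\nu\Big)^\sigma\nu^3\cdot\frac{\mu^4}{\nu^2}\cdot\frac\mu\nu\,\Xi_{\mu\lambda}=\nu^{-\sigma}\mu^{5+\sigma}\Xi_{\mu\lambda}.
\]
The square roots of these bounds are summable in $\nu$, and \eqref{key} follows.

\medskip\noindent\emph{Step 4: return to $Z$.}
Since $X$ is bi-Lipschitz, $\mathcal J_\mu(Z_\mu,Z_\lambda)\sim\mathcal J_\mu(\wt{Z_\mu},\wt{Z_\lambda})$. By Lemma \ref{lem-g} and $k_\mu\le\mu^3$, replacing $\wt{Z_\mu},\wt{Z_\lambda}$ by $g^\mu,g^\lambda$ costs $O(\mu^3\Xi_{\mu\lambda})$. So \eqref{key} also holds for $(Z_\mu,Z_\lambda)$.

By definition, $\cB^2=\sum_{\mu,\lambda}\lambda^{2s-2}\mu^{2\sigma}\mathcal J_\mu(Z_\mu,Z_\lambda)$. If $\mu>\lambda$, then $|Z_\lambda|^2\lesssim\phi_\lambda*|Z_\lambda|^2$ and \eqref{kk} give $\mathcal J_\mu(Z_\mu,Z_\lambda)\lesssim(\mu/\lambda)^\sigma\mathcal J_\lambda(Z_\lambda,Z_\mu)$. As $3\sigma\le2s-2$, such a term is dominated by the one with $\mu$ and $\lambda$ exchanged. Therefore
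\[
\cB^2\lesssim\sum_{\mu\le\lambda}\lambda^{2s-2}\mu^{5+3\sigma}\big(m_\mu^2d_\lambda^2+d_\mu^2m_\lambda^2\big).
\]
Our choice of $\sigma$ gives $5+3\sigma\le2s-2$, and the proposition follows from \eqref{env} and \eqref{m}.
\end{proof}

\section{Global existence and decay}\label{S7}

We now prove Theorem \ref{thm-main}. We may assume $W_0\ne0$.

\medskip\noindent\emph{Step 1: global existence.}
By Theorem \ref{thm-local} and dominated convergence, $\delta=\delta(T)$ is finite and continuous on $[0,T^*)$, and $\delta(0)\lesssim\varepsilon$. As long as $\delta\le\delta_0$, Proposition \ref{prop-bil} and $\cE\le\delta$ give
\[
\delta^4\lesssim\cE^4+\cB^2\lesssim\delta^2(\cE^2+\delta^4).
\]
By Proposition \ref{prop-energy}, $\delta^2\lesssim\varepsilon^2+\delta^3$, and so $\delta\le C\varepsilon$ if $\delta_0$ is small. For small $\varepsilon_0$, continuity shows that $\delta(T)\le C\varepsilon$ for all $T<T^*$. In particular $\rho_1,\rho_2\ge1/2$ and $T^*=\infty$. The inequality in \eqref{main-bound} follows from \eqref{basic}.

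By Lemma \ref{lem-low} and \eqref{high}, the semigroup $e^{t\cA}$ is bounded on $L^2$ and tends strongly to zero. Since $\cN\in L^1(0,\infty;L^2)$, Duhamel's formula gives $\|W(t)\|_2\to0$. As $\sum_\lambda\lambda^{2s}\sup_t\|W_\lambda\|_2^2<\infty$, we conclude that $\|W(t)\|_{H^s}\to0$.

\medskip\noindent\emph{Step 2: proof of \eqref{decay1}.}
Lemma \ref{lem-low} gives $\|\Pi_1e^{t\cA}W_0\|_{L^2(0,\infty;L^2)}\lesssim\|W_0\|_*\lesssim\cI$, and \eqref{N1} gives $\int_0^\infty\|\cN\|_*dt\lesssim\varepsilon^2$. With Duhamel's formula and \eqref{main-bound}, this yields $\int_0^\infty\|W\|_2^2dt\lesssim\cI^2$. By \eqref{L2},
\[
(1+t)\|W(t)\|_2^2\lesssim\varepsilon^2+\int_0^t\|W\|_2^2dt'\lesssim\cI^2 .
\]

\medskip\noindent\emph{Step 3: proof of \eqref{decay2}.}
Let $s>13/2$ and $\mathcal M(t)=\sup_{t'\le t}(1+t')^{5/4}\|W(t')\|_\infty$. By \eqref{N2},
\[
\|\cN(t')\|_*+\|\cN(t')\|_{H^{s-1}}\lesssim\varepsilon\mathcal M(t)(1+t')^{-5/4},\qquad t'\le t .
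\]
For $\lambda\ge2$, Duhamel's formula on $[t/2,t]$ and \eqref{high} give
\begin{equation}\label{dh}
\|W_\lambda(t)\|_2\lesssim\varepsilon\lambda^{-s}e^{-c_2t\lambda^{-4}/2}+\varepsilon\mathcal M(t)\lambda^{5-s}(1+t)^{-\frac54}\lesssim\big(\varepsilon+\varepsilon\mathcal M(t)\big)\lambda^{5-s}(1+t)^{-\frac54}.
\end{equation}
By Lemma \ref{lem-low}, $\|\Pi_1e^{t\cA}W_0\|_\infty\lesssim(1+t)^{-5/4}\|W_0\|_*$, and the components $(u,E,\nabla n,v)$ of $\Pi_1e^{t\cA}W_0$ are $O((1+t)^{-1}\|W_0\|_*)$ in $L^2$. Convolution in time with $(1+t)^{-5/4}$ preserves both rates. Hence
\begin{equation}\label{dl}
(1+t)^{\frac54}\|\Pi_1W(t)\|_\infty+(1+t)\|\Pi_1(u,E,\nabla n,v)(t)\|_2\lesssim\cI+\varepsilon\mathcal M(t).
\end{equation}
Since $\sum_\lambda\lambda^{13/2-s}<\infty$, Bernstein's inequality gives $\mathcal M\lesssim\cI+\varepsilon\mathcal M$. This inequality is linear in $\mathcal M$, so $\mathcal M\lesssim\cI$ whatever the size of $\cI$.

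The second bound in \eqref{decay2} now follows from \eqref{dh} and \eqref{dl}. Interpolating \eqref{dh} with $\|W_\lambda\|_2\lesssim\varepsilon\lambda^{-s}$ gives $\|W_\lambda(t)\|_2\lesssim\cI\lambda^{4-s}(1+t)^{-1}$ for $\lambda\ge2$. With \eqref{dl}, this proves the first bound. \qed

\section{Norm inflation below the threshold}\label{S8}

We prove Theorem \ref{thm-infl}. Fix $\varphi\in C_c^\infty((1,2))$, real, such that $w(x)=\varphi(|x|)x$ has $\|w\|_{H^s}=1$. For large $\lambda$, let
\[
u_0(x)=\eta\lambda^{-1}w(\lambda x),\qquad\eta=\varepsilon\lambda^{5/2-s}.
\]
Then $\|u_0\|_{H^s}\le\varepsilon$ and $\|u_0\|_2\le\lambda^{-s}$. Suppose, for contradiction, that for all large $\lambda$ the solution satisfies $\|W(t)\|_{H^s}\le1/\varepsilon$ on $[0,T^*)$. In this section constants may depend on $\varepsilon$, but not on $\lambda$ or $t$.

\medskip\noindent\emph{Step 1: uniform bounds.}
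As long as $|a|,|n|\le1/2$, \eqref{L2} gives $\|W\|_2\lesssim\lambda^{-s}$. By interpolation,
\begin{equation}\label{interp}
\|W\|_{H^2}\lesssim\lambda^{2-s},\qquad\|W\|_\infty\lesssim\lambda^{3/2-s},\qquad\|\nabla W\|_\infty\le C_1\eta .
\end{equation}
Since $\eta\to0$ as $\lambda\to\infty$, a continuity argument shows that these bounds hold on $[0,T^*)$. Thus $T^*=\infty$.

\medskip\noindent\emph{Step 2: the second density is small.}
Let $n'=n-(1-c^2\Delta)^{-1}a$ and $q'=\dv v$. These functions vanish at $t=0$ and satisfy
\[
\partial_tn'+q'=\cN_3+(1-c^2\Delta)^{-1}\dv(\rho_1u),\qquad\partial_tq'+q'-(1-c^2\Delta)n'=\dv\cN_4 .
\]
The homogeneous system is a damped Klein--Gordon equation, which is exponentially stable in $H^1\times L^2$. By \eqref{tame} and \eqref{interp}, the norm of the forcing in this space is at most
\[
C\big(\|W\|_\infty\|W\|_{H^2}+\|W\|_2\big)\lesssim\lambda^{7/2-2s}.
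\]
Also $\|(1-c^2\Delta)^{-1}a\|_{H^1}\lesssim\|W\|_2$. Hence
\begin{equation}\label{n6}
\|n(t)\|_6\lesssim\|n(t)\|_{H^1}\lesssim\lambda^{7/2-2s},\qquad t\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3: the motion of a shell.}
By uniqueness the solution is radial. For $r\in[1,2]$, let $ry(t,r)/\lambda$ be the radius at time $t$ of the shell of the first fluid that starts at radius $r/\lambda$. The mass of the first fluid inside the shell is constant, so Gauss's law gives
\[
\ddot y=\frac1{3y^2}-\frac y3+F,\qquad y(0)=1,\quad\dot y(0)=\eta\varphi(r).
\]
Here $F$ is $-y/3$ times the mean of $n$ over the ball enclosed by the shell. As long as $|y-1|\le1/2$, H\"older's inequality and \eqref{n6} give
\begin{equation}\label{F}
|F|\lesssim\lambda^{1/2}\|n\|_6\lesssim\lambda^{4-2s}\lesssim\lambda^{s-7/2}\eta^3=o(\eta^3),
\end{equation}
because $s<7/2$.

With $\alpha=y-1$ and $z=\dot\alpha+i\alpha$, the equation becomes $\dot z=iz+\alpha^2-\frac43\alpha^3+O(\alpha^4)+F$. The near-identity substitution
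\[
z=\mathsf z+\frac i4\mathsf z^2+\frac i2|\mathsf z|^2-\frac i{12}\bar{\mathsf z}^2
\]
removes the quadratic terms. The coefficient of $|\mathsf z|^2\mathsf z$ is then $\frac i2-\frac{5i}{12}=\frac i{12}$, where the two summands come from $-\frac43\alpha^3$ and $\alpha^2$. The other cubic monomials are nonresonant and are removed by a cubic substitution. Keeping the name $\mathsf z$, we arrive at
\[
\dot{\mathsf z}=i\Big(1+\frac{|\mathsf z|^2}{12}\Big)\mathsf z+O(|\mathsf z|^4+|F|),\qquad\mathsf z=z+O(|z|^2).
\]

Fix $A>0$, and choose $t_\lambda\in2\pi\mathbb N$ with $\eta^2t_\lambda\to12A$. By \eqref{F} and a continuity argument, $|\mathsf z|=\eta|\varphi(r)|+o(\eta)$ uniformly on $[0,t_\lambda]$. Integrating the equation for $\mathsf z$, we conclude that, as $\lambda\to\infty$,
\begin{equation}\label{limit}
y(t_\lambda,r)\to1,\qquad\eta^{-1}\dot y(t_\lambda,r)\to\varphi(r)\cos\big(A\varphi(r)^2\big).
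\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
The shell has velocity $r\dot y/\lambda$. The last bound in \eqref{interp} therefore gives
\[
|r\dot y(t,r)-r'\dot y(t,r')|\le C_1\eta\,|ry(t,r)-r'y(t,r')| .
\]
By \eqref{limit}, the function $r\varphi(r)\cos(A\varphi(r)^2)$ is $C_1$-Lipschitz on $[1,2]$, with $C_1$ independent of $A$. This is false for large $A$, since $\varphi^2$ is not constant. \qed

\appendix
\section{Proof of local well-posedness}\label{app}

We reduce Theorem \ref{thm-local} to the classical theory of symmetric hyperbolic systems. Let $\mathbb P=1-\mathbb Q$. The formula for $\curl(u\times E)$ gives
\begin{equation}\label{curlid}
\mathbb Q(u\dv E-u\cdot\nabla E)=\mathbb Q(E\dv u-E\cdot\nabla u).
\end{equation}
For $\mathbb PE=0$, system \eqref{main1} is therefore equivalent to
\begin{equation}\label{sym}
\begin{aligned}
&\partial_tu+u\cdot\nabla u=E,&&\partial_tE+u\cdot\nabla E=\mathcal F(u,E)-\mathbb Q(\rho_2(u-v)),\\
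&\partial_tn+v\cdot\nabla n+\rho_2\dv v=0,\qquad&&\partial_tv+v\cdot\nabla v+h\nabla n=-E-v,
\end{aligned}
\end{equation}
where
\[
\mathcal F(u,E)=\mathbb P(u\cdot\nabla\mathbb QE)-\mathbb Q(u\cdot\nabla\mathbb PE)-\mathbb Q(E\dv u-E\cdot\nabla u).
\]
We solve \eqref{sym} without the constraint. Its principal part is symmetrized by $\operatorname{diag}(1,1,h,\rho_2)$.

The divergence and curl of $\mathcal F$ are sums of products of first derivatives. Since $H^{s-1}$ is an algebra, $\mathcal F$ is bounded from $H^s\times H^s$ to $H^s$. By \eqref{curlid} and the identity $\mathbb P(u\cdot\nabla\mathbb QE)=-\mathbb P\sum_j(\mathbb QE)_j\nabla u_j$, the derivative in each term of $\mathcal F$ can be put on either factor. So $\mathcal F$ is also bounded from $H^s\times L^2$ and from $L^2\times H^s$ to $L^2$.

On bounded subsets of $H^s$, the right-hand side of \eqref{sym} is thus bounded in $H^s$ and Lipschitz in $L^2$. These are the properties of a source term needed in the usual iteration for symmetrizable systems, which is bounded in $H^s$ and contracts in $L^2$; see \cite{Kato} or \cite[Chapter 4]{BCD}. That iteration gives existence and uniqueness for $s>5/2$, with a lifespan bounded below in terms of $\|W_0\|_{H^s}$ and $\inf\rho_2(0)$. The continuation criterion follows.

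The energy estimate for $W_\lambda$ and \eqref{LPcomm} give $\lambda^s\|W_\lambda\|_{L^\infty L^2}\le C_T\big(\lambda^s\|W_\lambda(0)\|_2+\int_0^T\alpha_\lambda\,dt\big)$, where $(\alpha_\lambda(t))_\lambda$ is bounded in $\ell^2$ on $[0,T]$. By Minkowski's inequality the right-hand side is square summable.

Finally, \eqref{sym} implies $\partial_t\mathbb PE+\mathbb P(u\cdot\nabla\mathbb PE)=0$, so $\mathbb PE=0$ persists by an $L^2$ estimate. Then $\rho_1=\rho_2+\dv E$ solves the first continuity equation and stays positive along characteristics. The vorticity $\omega=\curl u$ solves $D_t\omega=\omega\cdot\nabla u-\omega\dv u$, so it vanishes for all times if it does initially. \qed

\end{document}
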